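\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Gaussian Statistics of Fourier-Decimated Turbulence in $\B{2-\epsilon}$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nearly Gaussian statistics of the inverse energy cascade have been
attributed, by a closure with one fitted constant, to an equilibrium state
in dimension $d=\frac43$. We prove without closure that, when non-integer
dimensions are realized by random Fourier decimation, Gaussianity holds
throughout $1<d<2$ and far from equilibrium. We treat the randomly forced
Navier-Stokes equations with a large cutoff $K$ and Gaussian initial data,
at any Reynolds number and for any fixed number of turnover times. For
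$\frac43<d<2$ the skewness, the excess flatness and the distance of the
whole distribution of velocity differences from a Gaussian are
$O(K^{-(2-d)/2})$. For the third moment this exponent is optimal. The proof
rests on a bound for the growth rate of perturbations that is uniform in
the number of modes.
\end{abstract}
\maketitle

The inverse cascade of two dimensional (2D) turbulence transports energy
through the scales at a finite rate, and yet its velocity statistics are
hard to tell from those of a fluid in equilibrium \cite{98PT,00BCV}. This
is seen in the velocity difference and its longitudinal part,
\begin{equation}
\B w=\B u(\B r+\B R,t)-\B u(\B r,t)\,,\quad w_\ell=\B w\cdot\B R/R\ .
\end{equation}
The probability distribution function (pdf) of $w_\ell$ is close to a
Gaussian, and the skewness
\begin{equation}
\C S=S_3/S_2^{3/2}\,,\qquad S_n=\av{w_\ell^n}\,,
\end{equation}
is only about $0.03$.

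L'vov, Pomyalov and Procaccia \cite{02LPP} approached this fact by varying
the dimension $d$. At $d=\frac43$ the Kolmogorov spectrum coincides with
equipartition of enstrophy, which is Gaussian. A closure with one constant
fitted to the 2D data, interpolated linearly in $d$, gave
$\C S\approx0.045\,(d-\frac43)$. This leaves open whether an actual flow
with $d>\frac43$ is nearly Gaussian when driven out of equilibrium, and it
does not constrain the pdf beyond its third moment.

In this Letter we answer both questions for randomly decimated flows. The
idea is that these flows have a small parameter that is unrelated to the
distance from equilibrium, namely the fraction of retained modes. Each mode
takes part in many triads, but two modes have few partners in common. We
show that such a dynamics can change the spectrum by an amount of order
unity while it hardly bends the map from the Gaussian input to the
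velocity.

Several earlier developments lead to this setting. The formal continuation
of the closure equations below $d=2$ need not be realizable \cite{78FF}.
Frisch, Pomyalov, Procaccia and Ray \cite{12FPPR} therefore introduced
fractal Fourier decimation, a genuine dynamical system that conserves
energy and enstrophy, and found an inverse cascade numerically down to
$d=1.5$. Simulations have since shown that decimation drives 3D turbulence
toward Gaussian statistics \cite{15LBMTB,16BBBLR,26KMMRR}, and that in 2D it
removes coherent vortices below a dimension at or very near 2 \cite{26MB}.
The idea that many weak or sparse couplings simplify the statistics goes
back to Kraichnan's random coupling model \cite{61Kra}, see also
\cite{02GK}. Kraichnan randomizes the vertices, whereas decimation keeps the
Euler vertex and its coherent structures, which have to be controlled. We
know of no earlier proof of Gaussianity for the decimated equations out of
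equilibrium.

We begin with the model. Fix $1<d<2$ and $M\ge1$, let $K$ be a large cutoff,
and put
\begin{equation}
h=K^{d-2},\ \ N=hK^2,\ \ Q=hN,\ \ \eta^2=h+\frac{\ln K}{Q}\ .
\end{equation}
On the $2\pi$-periodic square, each pair $\pm\B k$ with $0<k\le K$ is
retained independently with a probability $h_{\B k}\le Mh$. The retained set
$\Lambda$ is frozen in time. The decimation of \cite{12FPPR}, on a range of
scales of arbitrary extent $M$, is the case
\begin{equation}
h_{\B k}=k^{d-2}\ \text{ for }K/M\le k\le K\,, \label{fractal}
\end{equation}
with $h_{\B k}=0$ otherwise. It has of the order of $N=K^d$ modes and $Q$
triads per mode. Write
\[
\B u=\frac{\B X}{\sqrt N}\,,\quad
\B X=\sum_{\B k\in\Lambda}x_{\B k}\,i(\hat{\B z}\times\hat{\B k})\,
e^{i\B k\cdot\B r},\quad x_{-\B k}=x_{\B k}^*\,,
\]
and measure time in units of $N^{-1/2}$. The Navier-Stokes equations
projected on $\Lambda$ become
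\begin{align}
dx_{\B k}&=[B_{\B k}(x,x)-\gamma_{\B k}x_{\B k}]\,dt+f_{\B k}\,dW_{\B k}\,,
\label{NS}\\
B_{\B k}(x,y)&=Q^{-1/2}\sum_{\B p+\B q=\B k}v_{\B{kpq}}\,x_{\B p}y_{\B q}\ .
\nonumber
\end{align}
Here $B(x,y)$ is the solenoidal projection on $\Lambda$ of
$-\B\nabla\cdot(\B X\otimes\B Y+\B Y\otimes\B X)/(2K\sqrt Q)$, so that
\begin{equation}
|v_{\B{kpq}}|=\frac{|\B p\times\B q|\,|p^2-q^2|}{2Kkpq}\le1\ . \label{vertex}
\end{equation}
Energy conservation means that $B(x,x)$ is orthogonal to $x$. The unit of
time is the turnover time of the decimated flow, as we verify at the end.

Apart from the reality condition, the $W_{\B k}$ are independent complex
Wiener processes and the $x_{\B k}(0)$ are independent centered circular
Gaussians. The initial variances, the $f_{\B k}^2$ and the $\gamma_{\B k}$ are
arbitrary numbers in $[0,M]$, even in $\B k$ and prescribed independently
of $\Lambda$. Forcing and damping may thus be confined to separate bands,
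and the damping may be arbitrarily weak. Brackets denote the average over
initial data and forcing at fixed $\Lambda$.

Our result is the following. \emph{For every $T\ge1$ and $\kappa>0$ there is
a constant $C_T$, depending only on $T,\kappa,d,M$, such that for all large
$K$ the set $\Lambda$ has the following property with probability at least
$1-\kappa$. For every $t\le T$ and every real observable
$w=\sum c_{\B k}x_{\B k}(t)$ with $\sum|c_{\B k}|^2\le1$,}
\begin{equation}
|\av{w^3}|+|\av{w^4}-3\av{w^2}^2|+\av{w^2}\,\Delta(w)\le C_T\,\eta\,,
\label{main}
\end{equation}
\emph{where $\Delta(w)$ is the total variation distance between the law of
$w$ and the centered Gaussian of the same variance.}

Up to a bounded factor, $w_\ell$ is such an observable, and so is any fixed
linear combination of velocities at several points. For $d>\frac43$ one has
$\eta\simeq\sqrt h$. Hence, wherever $S_2$ is of order unity,
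\begin{equation}
|\C S|+\Big|\frac{S_4}{S_2^2}-3\Big|+\Delta(w_\ell)=O\big(K^{-(2-d)/2}\big)\ .
\label{mainS}
\end{equation}
In the case (\ref{fractal}) with initial energy of order unity, the
direction average of $S_2$ is of order unity for fixed $KR$ and $t$,
because the mean energy decays no faster than $e^{-2Mt}$.

We turn to the proof. The constants $C,c>0$ depend only on $d,M,\kappa$. A
subscript marks further dependence, and $o(1)$ refers to $K\to\infty$ with
all else fixed. Averages over $\Lambda$ or auxiliary variables are denoted
by $\E$. Spatial integrals are normalized, and $|x|^2=\sum|x_{\B k}|^2$.

The central object is a norm that controls the growth of perturbations. For
a sequence $z$ supported on $\Lambda$ define the matrix
\[
\T(z)_{\B{ab}}=Q^{-1/2}z_{\B a-\B b}\,,\qquad \B a,\B b\in\Lambda\ .
\]
Apart from the prefactor, it multiplies by the function
$z(\B r)=\sum z_{\B k}e^{i\B k\cdot\B r}$ and projects on $\Lambda$. Let
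$\|x\|_*$ be the sum of the operator norms $\|\T(z)\|$ over the two
Cartesian components $z$ of $\B X$. The divergence in $B$ costs at most a
factor $K$, so
\begin{equation}
|B(x,y)|\le\|x\|_*\,|y|\ . \label{Bnorm}
\end{equation}
Most of the work consists in showing that $\|x(t)\|_*$ stays bounded as
$K\to\infty$. For this we need three estimates. They concern Gaussian
fields, fields with bounded amplitudes, and a time-discretized flow.

Let $\Lambda_{\B a}$ be the set of $\B k\in\Lambda$ with
$\B a-\B k\in\Lambda$. For distinct nonzero $\B a,\B b$,
\begin{equation}
|\Lambda|\le CN,\quad |\Lambda_{\B a}|\le CQ,\quad
|\Lambda_{\B a}\cap\Lambda_{\B b}|\le C\eta^2Q\ . \label{count}
\end{equation}
Indeed, each count is a sum of indicators, each of which depends on a
bounded number of the others. Splitting the sum into independent families
and using Chernoff's bound, we find that (\ref{count}) fails with
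probability at most $K^{-100}$, and its first two inequalities with
probability at most $e^{-cQ}$. We assume (\ref{count}) unless we average
over $\Lambda$.

The first estimate concerns Gaussian fields. Let $s_{\B k}\in[0,1]$ be even
weights and put
\begin{equation}
\sigma^2=\max_{\B a\in\Lambda}\ Q^{-1}\sum_{\B k\in\Lambda_{\B a}}s_{\B k}^2\ .
\label{sigma}
\end{equation}
If the $z_{\B k}$ are independent circular Gaussians with variances at most
$s^2_{\B k}$, then for $1\le\alpha\le2\ln K$
\begin{equation}
\big(\E\|\T(z)\|^\alpha\big)^{1/\alpha}\le C(\sigma+\eta^{1/2})\ .
\label{gauss}
\end{equation}
It is essential that no factor $\sqrt{\ln K}$ appears.

To prove (\ref{gauss}), compare $G=\T(z)$ with a Gaussian matrix $G'$ whose
entries have the same variances but are independent. Let
\[
\C A(Y)=\E[GYG^\dagger]-\E[G'YG'^\dagger]\ .
\]
Both terms are completely positive maps, bounded by $\sigma^2$ in the
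operator norm and in the trace norm. Their difference annihilates the main
diagonal of $Y$. Off this diagonal it acts as
\[
\C A(Y)_{\B{ab}}=Q^{-1}\!\!\sum_{\B k\in\Lambda_{\B a}\cap\Lambda_{\B b}}\!\!
\E|z_{\B k}|^2\;Y_{\B a-\B k,\B b-\B k}\ .
\]
By (\ref{count}) this linear map has row and column sums at most $C\eta^2$,
which therefore bounds it on Hilbert-Schmidt matrices. Put
$\sigma_1^2=\sigma^2+\eta$. By Riesz-Thorin interpolation, the norm of $\C A$
on the Schatten class of index $1/\theta$ is at most
$C\sigma_1^2\eta^{2\min(\theta,1-\theta)}$.

We now interpolate between the two matrices, in the manner of
\cite{23BBH}. Let $G_s=\sqrt s\,G+\sqrt{1-s}\,G'$, $l=\lceil\ln K\rceil$ and
$J(s)=\E\,{\rm Tr}(G_sG_s^\dagger)^l$. Gaussian integration by parts gives
\[
\frac{dJ}{ds}=l\sum_{i+j=l-1}\E\,{\rm Tr}\big[\C A\big((G_s^\dagger G_s)^i\big)
(G_sG_s^\dagger)^j\big]\ .
\]
Apply H\"older's inequality with $\theta=i/(l-1)$. Since $\eta\le K^{-c}$,
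the sum of $\eta^{2\min(i,j)/(l-1)}$ is bounded, and so is $|\Lambda|^{1/l}$.
Thus $dJ^{1/l}/ds\le C\sigma_1^2$. For independent entries the theorem of
Bandeira and van Handel \cite{16BH} gives
$\E\|G'\|\le C(\sigma+\sqrt{\ln K/Q})$, where $\sigma^2$ bounds the row and
column sums of the variances and $1/Q$ bounds each variance. With Gaussian
concentration this yields $J(0)^{1/l}\le C\sigma_1^2$, and (\ref{gauss})
follows.

The bound extends to $z_{-\B k}=z_{\B k}^*$ by splitting $\Lambda$ into two
half-planes, and to $z_{\B k}=\pm s_{\B k}$ with random signs by Jensen's
inequality. Moreover, with unit variances and unit vectors $\psi,\phi$ we
have
\[
\sup_{|z|=1}|\psi^\dagger\T(z)\phi|^2=\E|\psi^\dagger G\phi|^2
\le Q^{-1}+\psi^\dagger\C A(\phi\phi^\dagger)\psi\ .
\]
Therefore
\begin{equation}
\|x\|_*\le C\eta\,|x|\ . \label{inj}
\end{equation}
This is the origin of the small parameter in (\ref{main}). It does not yet
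bound $\|x(t)\|_*$, since $|x|\sim\sqrt N$ and $\eta\sqrt N\to\infty$.

Let $g$ be the standard Gaussian input, made of the normalized initial data
and the white noises, and let $D$ be the derivative with respect to $g$.
Call a locally Lipschitz field $F(g)$ on $\Lambda$ homogeneous if it
commutes with the translations $g_{\B k}\to e^{i\B k\cdot\B r}g_{\B k}$. Such a
field has zero mean. The Maurey-Pisier inequality \cite{86Pi} then states
that, for any norm and $\alpha\ge1$,
\[
\av{\|F\|^\alpha}\le(\pi/2)^\alpha\av{\|DF(g)\,g'\|^\alpha}\,,
\]
with $g'$ an independent copy of $g$. For given $g$, the vector $DF\,g'$ is
Gaussian with covariance at most $\|DF\|^2$ times the identity, and
enlarging a covariance increases convex averages. Hence (\ref{gauss}) gives
\begin{equation}
\av{\|F\|_*^\alpha}\le C^\alpha\av{\|DF\|^\alpha}\,,\quad\alpha\le2\ln K\ .
\label{pis1}
\end{equation}
Suppose that the range of $DF(g)$ is confined to a symmetric set of modes
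$I(g)$, and let $\sigma_I$ be (\ref{sigma}) for the indicator of $I$. Then in
the same way
\begin{equation}
\av{\|F\|_*}\le C\av{\|DF\|\,(\sigma_I+\eta^{1/2})}\ . \label{pis2}
\end{equation}
Finally, the standard bound for the maximum of a Gaussian trigonometric
polynomial gives, for each Cartesian component $z$ of $F$,
\begin{equation}
\av{\|z\|_{L^\infty}}\le C\sqrt{N\ln K}\,\av{\|DF\|}\ . \label{pis3}
\end{equation}

The bound (\ref{pis1}) alone does not reach long times, because $\|Dx\|$ in
turn grows at the rate $\|x\|_*$. The second estimate breaks this feedback.
Let $\rho_{\B k}\le\rho_{\max}$ be an even envelope that does not depend on
$\Lambda$, with $\rho_{\max}$ independent of $K$, and put
$\bar\rho^2=N^{-1}\sum h_{\B k}\rho_{\B k}^2$. We claim that every homogeneous
$F$ with $|F_{\B k}|\le\rho_{\B k}$ obeys
\begin{equation}
\av{\|F\|_*}\le C\bar\rho+o(1)\,\big(1+\av{\|DF\|}\big)\,, \label{flat}
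\end{equation}
with $C$ independent of $\rho_{\max}$. Two families of sets $\Lambda$ are
excluded here. One has probability at most $\kappa/2$ and is the same for
all envelopes, and the other has probability $o(1)$.

We use Talagrand's form \cite{95Ta} of Bourgain's $\Lambda(p)$ theorem
\cite{89Bo}. Let $\phi_1,\dots,\phi_n$ be vectors of norm at most 1 in a
2-smooth Banach space, and let the map $(b_i)\mapsto\sum b_i\phi_i$ from
$\ell^2$ have squared norm at most $\beta$. Retain each index independently
with probability at most $1/(\beta n^\theta)$, $\theta>0$. Then the mean
squared norm of the restricted map is at most $1/\theta$ times a constant
that depends only on the smoothness constant.

Apply this to the cosines, and separately to the sines, with the norm
\[
\inf_{\phi=\phi'+\phi''}\big(\|\phi'\|_{L^4}^2+h^{-4/5}\|\phi''\|_{L^2}^2\big)^{1/2}.
\]
This is a quotient of $L^4\oplus_2L^2$, so it is 2-smooth with an absolute
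constant. We may take $\beta=h^{-4/5}$ and $\theta=(2-d)/20$. By Markov's
inequality, with probability $1-\kappa/2$ every $\phi$ with spectrum in
$\Lambda$ and $\|\phi\|_{L^2}\le1$ splits with $\|\phi'\|_{L^4}\le C$ and
$\|\phi''\|_{L^2}\le Ch^{2/5}$. Move into $\phi'$ the part of $\phi''$ where
$|\phi''|\le1$. What remains satisfies
$\|\phi''\|_{L^{4/3}}\le\|\phi''\|_{L^2}^{3/2}\le Ch^{3/5}$. The product of two
such functions therefore decomposes as
\begin{equation}
\psi^*\phi=\chi+\chi',\quad\|\chi\|_{L^2}\le C_0,\quad
\|\chi'\|_{L^1}\le C_0h^{3/5}. \label{split}
\end{equation}
The term $\chi'$ accounts for sharp peaks in physical space.

Let $z$ be a Cartesian component of $F$, and consider
$\sum\psi^*_{\B a}z_{\B a-\B b}\phi_{\B b}=\int z\psi^*\phi$. Color each pair
$\pm\B k$ of the lattice red or blue at random. The sum equals 8 times the
color average of its part with $\B a-\B b$ red and $\B a,\B b$ blue, except
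for the terms with $\B b=-\B a$, $\B b=2\B a$ or $\B a=2\B b$. These
contribute an error of at most $3\rho_{\max}$. By (\ref{split}),
\begin{align}
\sqrt Q\,\|\T(z)\|&\le3\rho_{\max}+8\E_{\rm col}
\big[Z+C_0h^{3/5}\|z^{\rm red}\|_{L^\infty}\big],\nonumber\\
Z&=\sup_{\chi\in\C G}\ \sum_{\B k\in\Lambda,\ {\rm red}}\rho_{\B k}|\chi_{\B k}|\ .
\label{Z}
\end{align}
Here $\C G$ consists of all $\chi$ with $\|\chi\|_{L^2}\le C_0$ that lie
within $L^1$ distance $C_0h^{3/5}$ of a product $\psi^*\phi$, where
$\psi,\phi$ have $L^2$ norm at most 1 and spectra in the blue part of
$\Lambda$. Since
\begin{equation}
h^{3/5}\sqrt{N\ln K}=h^{1/10}\sqrt{Q\ln K}=o(\sqrt Q)\,, \label{peak}
\end{equation}
Eq.~(\ref{pis3}) shows that the term with $z^{\rm red}$ gives the last term
of (\ref{flat}).

It remains to bound $Z$. For a fixed coloring, $\C G$ is independent of the
red part of $\Lambda$. Treat the two half-planes, and the real and imaginary
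parts of $\chi_{\B k}$, separately. Symmetrization and the contraction
principle \cite{91LT} give, for the average over the red part,
\[
\E_{\rm red}Z\le C\sup_{\C G}\sum_{\B k} h_{\B k}\rho_{\B k}|\chi_{\B k}|
+C\,\E\sup_{\C G}\Big|\int V\chi\Big|\ .
\]
Here $V=\sum\pm\rho_{\B k}e^{i\B k\cdot\B r}$ has independent signs and runs
over the retained red modes of a half-plane, and the last term is summed
over the two half-planes. The first term is at most $C\sqrt Q\,\bar\rho$ by
the Cauchy-Schwarz inequality. In the second,
\[
\Big|\int V\chi\Big|\le\sqrt Q\,\|\T(V)\|+C_0h^{3/5}\|V\|_{L^\infty}\ .
\]
The mean of $\|V\|_{L^\infty}$ is $O(\sqrt{N\ln K})$, so (\ref{peak}) applies
again. By Chernoff's bound, (\ref{sigma}) with the weights $\rho_{\B k}$ is
at most $C\bar\rho^2+o(1)$, except with probability $K^{-100}$. Outside the
exceptional sets (\ref{gauss}) bounds the sign average of $\|\T(V)\|$ by
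$C\bar\rho+o(1)$. On them the trivial bound $CK^2\rho_{\max}$ suffices.

Each pair $\pm\B k$ adds at most $2C_0\rho_{\max}$ to the sum in (\ref{Z}), so
the Efron-Stein inequality gives
${\rm Var}_{\rm red}Z\le2C_0\rho_{\max}\E_{\rm red}Z$. Altogether
$\E(Z/\sqrt Q-C\bar\rho)_+=o(1)$, uniformly in the coloring. Averaging over
the colorings and applying Markov's inequality proves (\ref{flat}).

The third estimate supplies an envelope. Fix a time step $\delta$, put
$y^0=x(0)$, and for $(j+1)\delta\le T$ let
\begin{equation}
y^{j+1}=y^j+\delta[B(y^j,y^j)-\gamma y^j]+f(W_{j\delta+\delta}-W_{j\delta})\ .
\label{euler}
\end{equation}
Each $y^j$ is a homogeneous field and a polynomial in $g$ whose degree does
not depend on $K$. By induction from (\ref{Bnorm}) and (\ref{pis1}), all
moments of $\|y^j\|_*$, $\|Dy^j\|$ and $|y^j|/\sqrt N$ are bounded by constants
$C_\delta$. These constants may also depend on $T$ and on the order of the
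moment.

By Wick's theorem, a joint cumulant of $n$ amplitudes $y^j_{\B k}$ is a finite
sum of connected diagrams with $n$ external legs. Each of the $\nu$ cubic
vertices carries a factor $Q^{-1/2}$. One sums bounded weights over all
labelings of the edges by wavevectors in $\Lambda$ that are conserved at the
vertices.

A connected diagram with prescribed legs has $L=(\nu-n)/2+1$ loops and at
most $(CQ)^L$ labelings. To see this, note that every bridge in the graph of
still unlabeled edges is determined by conservation. Once the bridges are
labeled, if any edges remain, some vertex carries one labeled and two
unlabeled edges. By (\ref{count}) these two can be labeled in at most $CQ$
ways, and doing so removes at least one loop. Iterating proves the count.
Consequently
\begin{equation}
|\text{cumulant of order }n|\le C_\delta\,Q^{1-n/2}\ . \label{cum}
\end{equation}

The same count shows that the spectrum $n_{\B k}=\av{|y^j_{\B k}|^2}$ hardly
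depends on $\Lambda$. Condition on $\B k\in\Lambda$, and let
$\bar n_{\B k}=\E n_{\B k}\le C_\delta$. Expand
$\E(n_{\B k}-\bar n_{\B k})^{2i}$ over $2i$ labeled two-point diagrams. A term
vanishes unless each diagram shares with another one, up to sign, a label
different from $\pm\B k$. Any term is bounded by a constant times
$Q^{-\nu/2}$, with $\nu$ the total number of vertices, times the probability
that all its labels are retained. It therefore suffices to count the
retained labelings with such sharing.

Order the diagrams along a spanning forest of the sharing relation. At
least $i$ of them then have an edge whose label is prescribed, up to a
bounded number of choices, by an earlier diagram. This edge is not a bridge,
because a bridge carries $\pm\B k$ or $0$. Cutting it leaves a connected
diagram with one loop fewer, which gains a factor $1/Q$. Hence the moment is
at most $C_\delta Q^{-i}$. The sets that violate the first two bounds of
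(\ref{count}) contribute negligibly. Taking $i$ large, we find that with
probability $1-o(1)$
\begin{equation}
\max_{\B k\in\Lambda}|n_{\B k}-\bar n_{\B k}|\le1\,,\quad
\sum_{\B k} h_{\B k}\bar n_{\B k}\le\sum_{\B k\in\Lambda}\bar n_{\B k}+N\,,
\label{selfav}
\end{equation}
the second inequality being Chebyshev's.

For an integer $m$, to be chosen independently of $\delta$, define at each
step the envelope $\rho_{\B k}^2=m(\bar n_{\B k}+1)$. It does not depend on
$\Lambda$, and by (\ref{selfav})
\begin{equation}
\bar\rho^2\le Cm\,\big(1+\av{|y^j|^2}/N\big)\ . \label{rhobar}
\end{equation}
Let $I$ be the set of modes with $|y^j_{\B k}|>\rho_{\B k}$. Then
\[
\sigma_I^2\le\max_{\B a\in\Lambda}U_{\B a}\,,\qquad
U_{\B a}=Q^{-1}\sum_{\B k\in\Lambda_{\B a}}|y^j_{\B k}/\rho_{\B k}|^{2m}\ .
\]
By (\ref{cum}) and (\ref{selfav}), $\av{U_{\B a}}\le Cm!/m^m+o(1)$. Second
cumulants between modes $\B k'\ne\pm\B k$ vanish, so (\ref{cum}) also shows
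that the variance of $U_{\B a}$ is $O(Q^{-1/2})$. For a Gaussian polynomial
of fixed degree, every $L^\alpha$ norm is bounded by a constant times the
$L^2$ norm \cite{97Ja}. Taking $\alpha$ large, we see that the maximum over
$\B a$ of the fluctuations of $U_{\B a}$ has mean $o(1)$. Thus
\begin{equation}
\av{\sigma_I^2}\le Ce^{-m/2}+o(1)\ . \label{active}
\end{equation}
There are only finitely many steps. We can therefore fix $\Lambda$, in a
family of probability at least $1-\kappa$, such that (\ref{count}),
(\ref{flat}) and (\ref{selfav}) hold for all of them.

We now combine the three estimates to show that
\begin{equation}
\av{\|y^j\|_*}\le\lambda\quad\text{for } j\delta\le T\,, \label{ybound}
\end{equation}
for each sufficiently small $\delta$ and large $K$, with $\lambda$
\emph{independent of} $\delta$. Suppose that (\ref{ybound}) holds at all steps
before $j$. By (\ref{inj}) and the Gaussian Poincar\'e inequality, the
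variance of $\|y^i\|_*$ is at most $C_\delta\eta^2$. With probability $1-o(1)$
we thus have $\|y^i\|_*\le\lambda+1$ for all $i<j$. On this event,
differentiating (\ref{euler}) gives
\begin{equation}
\|Dy^j\|\le C\sqrt T\,e^{2(\lambda+1)T}\ . \label{Dy}
\end{equation}
The complementary event contributes $o(1)$ to all the normalized moments
that we use.

Since $B(y,y)$ is orthogonal to $y$, the deterministic part of a step
multiplies $|y^i|^2$ by at most $1+\delta^2(M+\|y^i\|_*)^2$, provided that
$\delta M\le1$. The noise adds at most $CN\delta$ to its mean. If
$\delta T(M+\lambda+1)^2\le1$, it follows that $\av{|y^j|^2}\le CTN$.

Split $y^j=F+F'$, where
$F_{\B k}=y^j_{\B k}\min(1,\rho_{\B k}/|y^j_{\B k}|)$. Both parts are homogeneous,
both have derivatives bounded by $\|Dy^j\|$, and the range of $DF'$ is
confined to $I$. Apply (\ref{flat}) and (\ref{rhobar}) to $F$. Apply
(\ref{pis2}), (\ref{active}) and (\ref{Dy}) to $F'$. The result is
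\begin{equation}
\av{\|y^j\|_*}\le C_1\sqrt T\,\big[\sqrt m+e^{2(\lambda+1)T-m/4}\big]+o(1)\ .
\label{close}
\end{equation}
Choose $\lambda=3C_1\sqrt{mT}$. Since $\lambda$ grows only as $\sqrt m$, we can
take $m$ so large that the exponent in (\ref{close}) is negative. The right
hand side is then below $\lambda$, which closes the induction. The Gaussian
tails of the individual modes have thus beaten the exponential growth of
perturbations.

Next we pass from (\ref{euler}) to the true flow. Let $\Pi$ be the
nearest-point projection on the convex set $\|x\|_*\le\lambda+3$, and let
$\tilde x$ solve (\ref{NS}) with $B(\Pi x,\Pi x)$ in place of $B(x,x)$. By
(\ref{Bnorm}) the new nonlinearity has Lipschitz constant $2(\lambda+3)$.
Hence $\tilde x(t)$ is homogeneous and $\|D\tilde x(t)\|\le C_T$.

Let $t_*\le T$ be the largest time up to which the continuous function
$\av{\|\tilde x(t)\|_*}$ stays at most $\lambda+1$. By (\ref{inj}),
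$\|\tilde x(t)\|_*$ is a $C_T\eta$-Lipschitz function of $g$. It therefore
exceeds its mean by $\frac12$ with probability at most $e^{-c_T/\eta^2}$. Use
this on a time grid of spacing $K^{-10}$. Between grid points $\tilde x$
changes by $O(1)$, except with probability $e^{-K^c}$, so its norm
$\|\cdot\|_*$ changes by $O(\eta)$. Consequently
\begin{equation}
\sup_{t\le t_*}\|\tilde x(t)\|_*\le\lambda+2 \label{xbound}
\end{equation}
outside an event of probability $e^{-K^c}$. Where (\ref{xbound}) holds, the
projection is inactive and $\tilde x=x$.

Let $\xi(t)=\tilde x(t)-y^{\lfloor t/\delta\rfloor}$. Subtract the linearized
forms of (\ref{NS}) and (\ref{euler}), and use (\ref{Bnorm}), (\ref{Dy}) and
(\ref{xbound}). With probability $1-o(1)$ we get, for $t\le t_*$,
\[
\|D\xi(t)\|\le C_T\int_0^t\big(\|D\xi\|+\|\xi\|_*\big)\,ds+C_T\sqrt\delta\,,
\]
where $C_T$ does not depend on $\delta$. By (\ref{pis1}),
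$\av{\|\xi\|_*}\le C\av{\|D\xi\|}$. Averaging and applying Gronwall's
inequality gives $\av{\|\xi(t)\|_*}\le C_T\sqrt\delta+o(1)$. We now fix
$\delta$ so that $C_T\sqrt\delta<\frac12$. Then
$\av{\|\tilde x(t_*)\|_*}<\lambda+1$, which forces $t_*=T$. So (\ref{xbound})
holds on the whole interval.

Gaussianity now follows by Chatterjee's second order Poincar\'e argument
\cite{09Ch}. Let $\tilde w=\sum c_{\B k}\tilde x_{\B k}(t)$, so that
$|D\tilde w|\le C_T$. Where the projection is inactive, $D^2x$ solves the
linearized equation with zero initial value and source $2B(Dx,Dx)$. By
(\ref{Bnorm}) and (\ref{inj}) this source is $O(\eta)$, and so
$\|D^2\tilde w\|\le C_T\eta$ there.

Multiply $D\tilde w$ by a Lipschitz cutoff function of
$\sup_t\|\tilde x(t)\|_*$, equal to 1 below $\lambda+2$ and to 0 above
$\lambda+\frac52$. The product is bounded, is globally $C_T\eta$-Lipschitz,
and differs from $D\tilde w$ with probability at most $e^{-K^c}$. The
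Gaussian covariance formula reads
\begin{align}
\av{\tilde w\,\varphi(\tilde w)}&=\av{\tau\,\varphi'(\tilde w)}\,,\label{stein}\\
\tau&=\int_0^1D\tilde w(g)\cdot D\tilde w\big(sg+\sqrt{1-s^2}\,g'\big)\,ds\ .
\nonumber
\end{align}
In particular $\av\tau=\av{\tilde w^2}$. Inserting the cutoff in both factors
and using the Poincar\'e inequality in $(g,g')$ gives
${\rm Var}\,\tau\le C_T\eta^2$. With $\tau'=\tau-\av\tau$, Eq.~(\ref{stein})
yields
\[
\av{\tilde w^3}=2\av{\tau'\tilde w}\,,\quad
\av{\tilde w^4}-3\av{\tilde w^2}^2=3\av{\tau'\tilde w^2}\,,
\]
and Stein's lemma \cite{09Ch} yields
$\av{\tilde w^2}\Delta(\tilde w)\le2\av{|\tau'|}$. All three quantities are at
most $C_T\eta$.

Finally, $w=\tilde w$ except with probability $e^{-K^c}$, and the energy
balance bounds all moments of $|x|$ by powers of $K$. Replacing $\tilde w$ by
$w$ therefore has a negligible effect. (When $\av{w^2}\le\eta$ the bound on
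$\Delta$ is trivial.) This proves (\ref{main}).

It remains to show that the flow does evolve on our time scale, and that the
exponent in (\ref{mainS}) is optimal. Take (\ref{fractal}) with $M=8$ and
$\gamma=f=0$. Let the initial variance be 1 for $k\ge K/2$ and 0 below. Let
$\Phi(k/K)\in[0,1]$ be a smooth filter, equal to 1 for $k\le K/4$ and to 0 for
$k\ge K/2$. The large-scale energy
$\C E(t)=N^{-1}\sum\Phi\av{|x_{\B k}|^2}$ vanishes initially.

Where (\ref{xbound}) holds we have $|\ddot x|\le2(\lambda+2)^2|x|$. Hence
$\sqrt{\C E(t)}\ge bt-Ct^2-o(1)$ for $t\le1$, with
\[
b^2=\frac2{NQ}\sum_{\B p+\B q=\B k}\Phi(k/K)\,|v_{\B{kpq}}|^2\ .
\]
The sum runs over retained triads with $p,q\ge K/2$. The vertex
(\ref{vertex}) is bounded below on an open set of such triads. By
Chebyshev's inequality at least $cK^4h^3=cNQ$ of them are retained, with
probability $1-o(1)$. So $b\ge c$. A finite fraction of the energy therefore
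moves to larger scales in a time of order unity, and $d\C E/dt\ge c$ at some
$t\le1$.

In our units the K\'arm\'an-Howarth-Monin relation is
\[
\partial_t\av{\B u(\B r)\cdot\B u(\B r+\B R)}
=\tfrac12N^{-1/2}\,\B\nabla_{\B R}\cdot\av{\B w|\B w|^2}\ .
\]
The projection on $\Lambda$ drops out of it, because $\B u$ has its spectrum
in $\Lambda$. After averaging over directions, incompressibility gives
$\av{w_\ell|\B w|^2}=S_3+\frac13R\,\partial_RS_3$ \cite{99Li}. Integrate the
relation against the Fourier transform of $\Phi$, a rapidly decaying kernel
of width $1/K$, and move the derivatives onto the kernel. This gives
$|d\C E/dt|\le CKN^{-1/2}\sup_R|S_3|$, and so
\begin{equation}
\sup_{t\le1,\,R}|S_3(R,t)|\ge c\,K^{-(2-d)/2}\ .
\end{equation}
For $\frac43<d<2$ this matches the upper bound (\ref{main}).

In summary, decimated 2D flows that start from Gaussian data remain Gaussian
for arbitrarily many turnover times, with an error that vanishes as a power
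of the cutoff for every $1<d<2$. This holds for the whole pdf, uniformly in
the Reynolds number, and while energy is transferred at a finite rate. No
closure, fitted constant or nearby equilibrium is involved. The dimension
$\frac43$ enters only as the point where the two terms of $\eta^2$ cross. The
small parameter is lost at $d=2$, in line with the threshold suggested
numerically in \cite{26MB}.

The scope of the result should be kept in mind. The limit $K\to\infty$ is
taken at fixed $T$ and $M$, and we have not estimated how large $K$ must be.
We have not treated the invariant measure at fixed $K$, or the undecimated
case $d=2$. Decimation also differs from the formal continuation of
\cite{02LPP}, which counts $K^d$ triads per mode rather than $K^{2d-2}$, so
(\ref{mainS}) does not contradict the closure estimate obtained there. The
natural next step is to make (\ref{xbound}) uniform in time.

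\begin{thebibliography}{99}
\bibitem{98PT} J. Paret and P. Tabeling, Phys. Fluids {\bf 10}, 3126 (1998).
\bibitem{00BCV} G. Boffetta, A. Celani and M. Vergassola, Phys. Rev. E
{\bf 61}, R29 (2000).
\bibitem{02LPP} V. S. L'vov, A. Pomyalov and I. Procaccia, Phys. Rev. Lett.
{\bf 89}, 064501 (2002).
\bibitem{78FF} J.-D. Fournier and U. Frisch, Phys. Rev. A {\bf 17}, 747 (1978).
\bibitem{12FPPR} U. Frisch, A. Pomyalov, I. Procaccia and S. S. Ray, Phys.
Rev. Lett. {\bf 108}, 074501 (2012).
\bibitem{15LBMTB} A. S. Lanotte, R. Benzi, S. K. Malapaka, F. Toschi and
L. Biferale, Phys. Rev. Lett. {\bf 115}, 264502 (2015).
\bibitem{16BBBLR} M. Buzzicotti, A. Bhatnagar, L. Biferale, A. S. Lanotte and
S. S. Ray, New J. Phys. {\bf 18}, 113047 (2016).
\bibitem{26KMMRR} A. Kankaria, R. Mukherjee, S. D. Murugan, M. E. Rosti and
S. S. Ray, arXiv:2603.19180.
\bibitem{26MB} C. K. McCarthy and S. J. Benavides, arXiv:2612.02231.
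\bibitem{61Kra} R. H. Kraichnan, J. Math. Phys. {\bf 2}, 124 (1961).
\bibitem{02GK} S. Goto and S. Kida, Nonlinearity {\bf 15}, 1499 (2002).
\bibitem{23BBH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Invent.
Math. {\bf 234}, 419 (2023).
\bibitem{16BH} A. S. Bandeira and R. van Handel, Ann. Probab. {\bf 44}, 2479
(2016).
\bibitem{86Pi} G. Pisier, in \emph{Probability and Analysis}, Lecture Notes in
Math. {\bf 1206} (Springer, Berlin, 1986), p. 167.
\bibitem{95Ta} M. Talagrand, Acta Math. {\bf 175}, 273 (1995).
\bibitem{89Bo} J. Bourgain, Acta Math. {\bf 162}, 227 (1989).
\bibitem{91LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}
(Springer, Berlin, 1991).
\bibitem{97Ja} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University
Press, 1997).
\bibitem{09Ch} S. Chatterjee, Probab. Theory Relat. Fields {\bf 143}, 1 (2009).
\bibitem{99Li} E. Lindborg, J. Fluid Mech. {\bf 388}, 259 (1999).
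\end{thebibliography}
\end{document}
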